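\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\g}{{\mathsf g}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\nrm}[2]{\left\|{#1}\right\|_{#2}}

\title{Weighted interpolation inequalities:\\ symmetry by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a theorem of Gidas-Ni-Nirenberg type for $-\Delta w=|x|^{-\gamma}f(w)$ in dimension $d\ge3$, for every $\gamma\in(0,2)$. If $f$ is locally Lipschitz on $(0,\infty)$ and nonincreasing near zero, then all nonnegative solutions which vanish at infinity are radial. The nonlinearity may change sign, and nothing is assumed on the energy or on the behaviour at the origin. For sign-changing $f$, earlier results dealt with minimizers, or with one family of nonlinearities for which the solution is explicit. The theorem extends, under a curvature condition, to two power weights and to the $q$-Laplacian with $1<q\le2$. It implies that all nonnegative critical points of the associated Caffarelli-Kohn-Nirenberg inequalities are radial, for all exponents. The proof replaces the moving planes by the maximization of a function of two points on a cone.
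\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{Sec:Intro}

Among the \emph{Caffarelli-Kohn-Nirenberg inequalities} of~\cite{CKN}, consider those of the form
\begin{equation}\label{CKN}
\nrm w{b,\gamma}\le\mathsf C\,\nrm{\nabla w}2^\vartheta\,\nrm w{a,\gamma}^{1-\vartheta}\quad\forall\,w\in\mathcal H\,,
\end{equation}
where
\begin{equation}\label{parameters}
d\ge3\,,\quad\gamma\in(0,2)\,,\quad1<a<b<2^\ast_\gamma:=2\,\frac{d-\gamma}{d-2}\,,\quad\frac1b=\frac\vartheta{2^\ast_\gamma}+\frac{1-\vartheta}a\,.
\end{equation}
Here $\nrm w{a,\gamma}^a:=\int_{\R^d}|w|^a\,|x|^{-\gamma}\,dx$, and $\mathcal H$ is the space of the functions of $\dot{\mathrm H}^1(\R^d)$ for which this integral is finite. After a dilation and a multiplication by a constant, a nonnegative critical point of the quotient of the two sides of~\eqref{CKN} solves
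\begin{equation}\label{EL}
-\,\Delta w=|x|^{-\gamma}\,\big(w^{b-1}-w^{a-1}\big)\,.
\end{equation}

J.~Dolbeault, M.~Muratori and B.~Nazaret studied in~\cite{DMN} the exponents $(a,b)=(p+1,2\,p)$ with $p>1$. Their main theorem states that, for $\gamma$ small, the optimal functions are radial, and are therefore given by the profile $(1+|x|^{2-\gamma})^{-1/(p-1)}$. They also pointed out that the theorem of Gidas, Ni and Nirenberg~\cite{GNN} is of no help for the positive solutions of~\eqref{EL}. The reason is that the right-hand side is an \emph{increasing} function of $|x|$ when $0<w<1$.

Two kinds of progress have been made since then. For the same exponents, Dolbeault, Esteban, Loss and Muratori~\cite{DELM} removed the smallness condition and classified the positive solutions of finite energy. Their method is tied to the explicit profile. For other exponents, one can use the weighted rearrangements of~\cite{ABCMP,FLZ}, but these apply to minimizers only. To our knowledge, the symmetry of all positive solutions of~\eqref{EL} has remained open for general $(a,b)$, including the case $a=2$.

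\medskip We answer this question for the more general equation
\begin{equation}\label{Eq:f}
-\,\Delta w=|x|^{-\gamma}\,f(w)\,.
\end{equation}
By a \emph{decaying solution} of an equation, we mean a nonnegative function $w\in C^1(\R^d\setminus\{0\})$ which solves it weakly in the open set $\{x\neq0\,:\,w(x)>0\}$ and tends to $0$ as $|x|\to\infty$.

\begin{thm}\label{Thm:Main}
Let $d\ge3$ and $\gamma\in(0,2)$. Assume that $f$ is locally Lipschitz on $(0,\infty)$ and nonincreasing on $(0,\delta]$ for some $\delta>0$. Then every decaying solution of~\eqref{Eq:f} is radially symmetric about the origin and nonincreasing in $|x|$.
\end{thm}

The monotonicity near zero is the usual assumption in the unweighted case: see~\cite{LN}. The function $f$ may change sign any number of times, and it need not be Lipschitz up to $0$. Examples are $t^{b-1}-t^{a-1}$ for any $1<a<b$, and $t\log t$. The solution is allowed to be singular at the origin, to have infinite energy, or to have compact support. The statement is false for $\gamma=0$, because of the translations.

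\medskip The same proof applies to two weights and to quasilinear operators. Consider
\begin{equation}\label{Eq:q}
-\,\nabla\cdot\big(|x|^{-\beta}\,|\nabla w|^{q-2}\,\nabla w\big)=|x|^{-\gamma}\,f(|x|,w)
\end{equation}
with $\beta$, $\gamma\in\R$. Following~\cite{DEL,DELM}, we set
\[
\alpha:=1+\frac{\beta-\gamma}q\quad\mbox{and}\quad n:=\frac{d-\gamma}\alpha\,,
\]
and we assume that
\begin{equation}\label{CD}
1<q\le2\,,\quad n>d\ge3\,,\quad0<\alpha\le\sqrt{\frac{d-2}{n-2}}\,.
\end{equation}

\begin{thm}\label{Thm:TwoWeights}
Assume~\eqref{CD}. Let $f$ be locally Lipschitz on $(0,\infty)^2$ and nonincreasing in its first variable. Assume that for each $\rho_0>0$ there is a $\delta>0$ such that $f(\rho,\cdot)$ is nonincreasing on $(0,\delta]$ for all $\rho\ge\rho_0$. Then every decaying solution of~\eqref{Eq:q} is radially symmetric about the origin and nonincreasing in $|x|$.
\end{thm}

If $d\ge3$, $1<q\le2$, $\beta=0$ and $\gamma\in(0,q)$, then~\eqref{CD} always holds. Indeed $\alpha\in(0,1)$ and
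\[
n-d=\frac{\gamma\,(d-q)}{q\,\alpha}>0\,,\quad d-2-\alpha^2\,(n-2)=(1-\alpha)\,\big(d-2-(2-q)\,\alpha\big)>0\,.
\]
Theorem~\ref{Thm:Main} is thus a special case of Theorem~\ref{Thm:TwoWeights}. The choice $f(\rho,t)=t^{b-1}-\rho^{\gamma-\gamma'}\,t^{a-1}$ with $\gamma'\le\gamma$ is also admissible, and corresponds to inequalities with three different weights. A more general statement, which includes the Dirichlet problem in a ball, is Theorem~\ref{Thm:General}. For~\eqref{CKN}, we obtain the following consequence.

\begin{cor}\label{Cor:CKN}
Assume~\eqref{parameters}. Every nonnegative weak solution $w\in\mathcal H$ of~\eqref{EL} is radial, nonincreasing and bounded. If $a=2$, or if $n=2\,(d-\gamma)/(2-\gamma)$ is an integer (for instance if $\gamma=1$), there is exactly one nontrivial such solution, and it is optimal for~\eqref{CKN}.
\end{cor}

When $(a,b)=(p+1,2\,p)$, the radial optimal functions are identified in~\cite[Lemma~6.1]{DMN}. Corollary~\ref{Cor:CKN} therefore contains the main theorem of~\cite{DMN}, and its extension in~\cite{DELM} to all admissible $\gamma$.

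\medskip To explain the proof, let us look at the unweighted case. The distance from the origin to the hyperplane which exchanges two points with $|x|>|y|$ is $(|x|^2-|y|^2)/(2\,|x-y|)$. The moving planes show that $w(x)\le w(y)$ if this quantity is large enough. With weights, the reflections are lost, but this function of two points still makes sense. We proceed as follows.
\begin{enumerate}
\item In Section~\ref{Sec:Prelim} we write~\eqref{Eq:q} as an equation on a cone with a density, and define the analogue $\Phi(x,y)$ of the above quantity.
\item In Section~\ref{Sec:TwoPoint} we study a local maximum of $w(x)-w(y)+\Psi(\Phi(x,y))$, where $\Psi$ is increasing. The gradients of $w$ at the two points have the same length. The second order conditions give an inequality which does not involve $\Psi''$, and in which the curvature of the cone produces a gain proportional to $\Psi'$.
\item In Section~\ref{Sec:Origin} we construct a barrier which prevents $y$ from being the origin.
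\item In Section~\ref{Sec:Radial} we choose $\Psi$ so steep that the gain exceeds the contribution of $f$. No continuation argument is needed.
\end{enumerate}

\medskip Let us compare Theorem~\ref{Thm:TwoWeights} with the literature. For $q=2$ and a pure critical power, symmetry was obtained by moving planes in a part of the parameter range in~\cite{CC93}, and by the \emph{carr\'e du champ} method in the optimal range $\alpha^2\le(d-1)/(n-1)$ in~\cite{DEL}. The result of~\cite{DELM} for $f(t)=t^{2p-1}-t^p$ holds in the same range, outside of which symmetry is broken~\cite{BDMN}. Improving on~\cite{ABCMP}, Fan, Li and Zhang~\cite{FLZ} recently proved the weighted isoperimetric and P\'olya-Szeg\H o inequalities in this whole range, and deduced the symmetry of the optimal functions in the critical case for all $q\in(1,d)$. Positive critical points, for the critical power and $q\neq2$, were studied in~\cite{CC22} under the bound on $\alpha$ in~\eqref{CD} and a further restriction. This bound means that the Bakry-\'Emery Ricci curvature of the cone is nonnegative. What is new here is that both the nonlinearity and the solution are general. We cover all the weights of~\cite{DMN}, but not all the pairs of weights of~\cite{DELM,FLZ}: we prove nothing when $(d-2)/(n-2)<\alpha^2\le(d-1)/(n-1)$, nor when $q>2$ (see Remark~\ref{Rem:Gap}).

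Doubling the variables and testing the second derivatives on reflected directions is a well-known device for estimating moduli of continuity: see~\cite{IL,AC}. Its probabilistic counterpart is the mirror coupling~\cite{Ke}. The idea of following the distance from the mirror to the centre appears in~\cite{PG}, for the Neumann heat kernel of a Euclidean ball. We are not aware of an earlier use of these ideas for the symmetry of solutions of weighted nonlinear equations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}\label{Sec:Prelim}

Condition~\eqref{CD} is assumed from here on. It implies that $0<\alpha<1$ and $n>3$.

\subsection{A conical metric and a more general statement}

For $x\in\R^d\setminus\{0\}$, let $r=r(x):=|x|^\alpha/\alpha$ and $\omega:=x/|x|$, and set $r(0):=0$. We equip $\R^d\setminus\{0\}$ with the metric
\[
\g:=|x|^{2\alpha-2}\,|dx|^2=dr^2+\alpha^2\,r^2\,d\omega^2\,.
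\]
The gradient and the Hessian for $\g$ are denoted by $\D$ and $\D^2$, and tangent vectors are measured with $\g$, so that $|\D w|=|x|^{1-\alpha}\,|\nabla w|$. By the definition of $\alpha$ and $n$,
\[
|x|^{-\beta}\,|\nabla w|^{q-2}\,\nabla w\cdot\nabla\phi=|x|^{-\gamma}\,|\D w|^{q-2}\,\g(\D w,\D\phi)\,,\quad|x|^{-\gamma}\,dx=(\alpha\,r)^{n-d}\,d\mathrm{vol}_\g\,.
\]
Hence, wherever $w$ is of class $C^2$ and $\D w\neq0$, Equation~\eqref{Eq:q} reads
\begin{equation}\label{Eq:N}
\cN w:=\cL w+(q-2)\,\D^2w(\nu,\nu)=-\,|\D w|^{2-q}\,f(|x|,w)\,,\quad\nu:=\frac{\D w}{|\D w|}\,,
\end{equation}
where
\[
\cL w:=\operatorname{Tr}_\g\D^2w+\frac{n-d}r\,\partial_rw=\partial_r^2w+\frac{n-1}r\,\partial_rw+\frac1{\alpha^2\,r^2}\,\Delta_\omega w\,.
\]
In the semilinear case $q=2$, we simply have $\cN=\cL$. Let $B_R:=\{x\in\R^d\,:\,|x|<R\}$. We shall deduce Theorem~\ref{Thm:TwoWeights} from the following result.

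\begin{thm}\label{Thm:General}
Assume~\eqref{CD} and let $R\in(0,\infty]$. Let $f$ be locally Lipschitz on $(0,R)\times(0,\infty)$ and nonincreasing in its first variable. Let $w\in C^1(B_R\setminus\{0\})$ be a nonnegative function which solves~\eqref{Eq:q} weakly in $\{w>0\}$ and tends to $0$ as $|x|\to R$. Assume that for each $\lambda>0$ there is an $L\ge0$ such that
\begin{equation}\label{H}
|\D w(x)|^{2-q}\,\Big(f\big(|x|,w(x)\big)-f\big(|x|,t\big)\Big)\le\frac L{r(x)^4}\,\big(w(x)-t\big)
\end{equation}
whenever $x\in B_R$, $r(x)\ge\lambda$, $\D w(x)\neq0$ and $0<t<w(x)$. Then $w$ is radial and nonincreasing.
\end{thm}

If $R<\infty$, then~\eqref{H} holds as soon as $w$ is of class $C^1$ up to $\partial B_R$ and $f=f(t)$ is locally Lipschitz on $[0,\infty)$. If $R=\infty$, $q=2$ and $f(t)=t^{(n+2)/(n-2)}$, it holds as soon as $w=O(r^{2-n})$ at infinity.

\begin{lem}\label{Lem:Regularity}
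Let $w$ be as in Theorem~\ref{Thm:General}. Near any point where $\D w\neq0$, the function $w$ is positive, of class $C^2$, and satisfies~\eqref{Eq:N}.
\end{lem}

\begin{proof}
A zero of $w$ is a minimum, hence a critical point, so $w$ is positive near the given point. On a small ball around it, $|\nabla w|$ lies between two positive constants. Equation~\eqref{Eq:q} is then uniformly elliptic, with a smooth structure and a Lipschitz right-hand side. Difference quotients and the De Giorgi-Nash estimate show that $w\in\mathrm W^{2,2}_{\rm loc}$ and that $\nabla w$ is locally H\"older continuous. The equation in non-divergence form thus has H\"older continuous coefficients, and $w$ is of class $C^2$ by the Schauder theory. See~\cite[Theorems~8.24 and~9.19]{GT}.
\end{proof}

\subsection{Flat sections and the two-point function}\label{Sec:Flat}

Let $\Pi$ be a two-dimensional linear subspace of $\R^d$, with polar angle $\varphi$. The orthogonal symmetry with respect to $\Pi$ is an isometry for $\g$. As a consequence, $\Pi\setminus\{0\}$ is totally geodesic, and the gradient of a function which is invariant under this symmetry is tangent to $\Pi$ along $\Pi$. The metric induced on $\Pi$ is $dr^2+\alpha^2\,r^2\,d\varphi^2$. On any sector of $\Pi$, the map
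\begin{equation}\label{chart}
x\mapsto X:=r\,\big(\cos(\alpha\varphi),\sin(\alpha\varphi)\big)
\end{equation}
is therefore an isometry onto a sector of the Euclidean plane, and it sends geodesics to straight lines. In particular, if $e\in\mathbb S^{d-1}$ is orthogonal to $\omega$, the geodesic of unit speed which starts from $(r,\omega)$ in the direction of $e$ is
\begin{equation}\label{geodesic}
r(t)=\sqrt{r^2+t^2}\,,\quad\omega(t)=\cos\varphi(t)\,\omega+\sin\varphi(t)\,e\,,\quad\varphi(t)=\frac1\alpha\,\arctan\frac tr\,.
\end{equation}

Given two distinct points $x$, $y\in\R^d$, we write $r=r(x)$ and $s=r(y)$, we denote by $\theta\in[0,\pi]$ the Euclidean angle between $x$ and $y$, and we define
\[
\ell(x,y):=\sqrt{r^2+s^2-2\,r\,s\,\cos(\alpha\theta)}\quad\mbox{and}\quad\Phi(x,y):=\frac{r^2-s^2}{2\,\ell(x,y)}\,.
\]
The value of $\theta$ is irrelevant if $r\,s=0$. The function $\Phi$ is continuous on $\{x\neq y\}$. It is smooth if, in addition, $r\,s>0$ and $\theta<\pi$, because $\cos(\alpha\theta)$ is a smooth function of $\cos\theta\in(-1,1]$. The derivative of the latter function is $\alpha^2\,k(\theta)$, where
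\[
k(\theta):=\frac{\sin(\alpha\theta)}{\alpha\,\sin\theta}\,,\quad k(0):=1\,.
\]
Since $\ell\ge|r-s|$, we have
\begin{equation}\label{PhiBounds}
s<r\,,\quad\Phi<r\quad\mbox{and}\quad\frac{r-s}\ell=\frac{2\,\Phi}{r+s}\ge\frac\Phi r\quad\mbox{whenever}\quad\Phi>0\,.
\end{equation}

\subsection{Two trigonometric estimates}

The upper bound on $\alpha$ in~\eqref{CD} enters through the next lemma.

\begin{lem}\label{Lem:Trig}
Let $\kappa:=(n-d)\,\frac{\sin(\alpha\pi)}{\alpha\pi}\in(0,n)$. For all $\theta\in[0,\pi)$,
\begin{align*}
\mathsf A(\theta)&:=(d-2)\,k(\theta)\,(1-\cos\theta)-(n-2)\,\big(1-\cos(\alpha\theta)\big)\ge0\,,\\
\mathsf B(\theta)&:=(n-2)\,\cos(\alpha\theta)-(d-2)\,k(\theta)\,\cos\theta\ge\kappa\,.
\end{align*}
\end{lem}

\begin{proof}
By continuity we may assume that $\theta>0$. The convexity of the tangent on $[0,\pi/2)$ gives $\tan(\alpha\theta/2)\le\alpha\,\tan(\theta/2)$. Hence
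\[
\mathsf A(\theta)=\sin(\alpha\theta)\left[\tfrac{d-2}\alpha\,\tan\tfrac\theta2-(n-2)\,\tan\tfrac{\alpha\theta}2\right]\ge\frac{d-2-\alpha^2\,(n-2)}\alpha\,\sin(\alpha\theta)\,\tan\tfrac\theta2\ge0\,.
\]
Next, the derivative of $\sin\theta\,\cos(\alpha\theta)-\frac1\alpha\,\sin(\alpha\theta)\,\cos\theta$ is $\frac{1-\alpha^2}\alpha\,\sin\theta\,\sin(\alpha\theta)$. Since $\sin t/\sin\theta\ge t/\theta$ for $0<t<\theta$, we get
\begin{align*}
\cos(\alpha\theta)-k(\theta)\,\cos\theta&=\frac{1-\alpha^2}\alpha\int_0^\theta\frac{\sin t}{\sin\theta}\,\sin(\alpha t)\,dt\\
&\ge\frac{1-\alpha^2}{\alpha\,\theta}\int_0^\theta t\,\sin(\alpha t)\,dt=\frac{1-\alpha^2}{\alpha^2}\left(\frac{\sin(\alpha\theta)}{\alpha\theta}-\cos(\alpha\theta)\right),
\end{align*}
and the last expression is nonnegative. The condition $\alpha^2\,(n-2)\le d-2$ can be written as $(d-2)\,(1-\alpha^2)\ge\alpha^2\,(n-d)$. Therefore
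\[
\mathsf B(\theta)=(n-d)\,\cos(\alpha\theta)+(d-2)\,\big(\cos(\alpha\theta)-k(\theta)\,\cos\theta\big)\ge(n-d)\,\frac{\sin(\alpha\theta)}{\alpha\theta}\ge\kappa\,.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A two-point inequality}\label{Sec:TwoPoint}

This section contains the key computation. It does not use the equation.

\begin{pro}\label{Prop:TwoPoint}
Let $|x_0|>|y_0|>0$ and $\Phi_0:=\Phi(x_0,y_0)$. Let $w$ be of class $C^1$ near $x_0$ and~$y_0$, and let $\Psi$ be of class $C^2$ near $\Phi_0$, with $m:=\Psi'(\Phi_0)>0$. Assume that
\[
Z(x,y):=w(x)-w(y)+\Psi\big(\Phi(x,y)\big)
\]
has a local maximum at $(x_0,y_0)$. Then
\begin{equation}\label{Gradients}
|\D w(x_0)|=|\D w(y_0)|\neq0\,.
\end{equation}
If, moreover, $w$ is of class $C^2$ near $x_0$ and $y_0$, then
\begin{equation}\label{Gain}
\cN w(y_0)-\cN w(x_0)\ge\frac{\kappa\,m\,\Phi_0^3}{r(x_0)^4}\,.
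\end{equation}
\end{pro}

\begin{proof}
We denote by $r$, $s$, $\theta$, $\ell$ and $k=k(\theta)$ the values at $(x_0,y_0)$, and set
\[
\tau:=\frac{r^2+s^2}{2\,r\,s}=1+\frac{(r-s)^2}{2\,r\,s}\,.
\]

Suppose first that $\theta=\pi$, and rotate $x_0$ by an angle $t$ in a plane which contains it. Its angle with $y_0$ becomes $\pi-|t|$. As $\sin(\alpha\pi)>0$, the value of $\Phi$ becomes $\Phi_0+c\,|t|+o(t)$ with $c>0$. Since $w$ is differentiable, $Z$ increases for one of the two signs of $t$, which is impossible. Hence $\theta<\pi$, and $\Phi$ is smooth near $(x_0,y_0)$.

Let $\Pi$ be a two-dimensional linear subspace which contains $x_0$ and $y_0$. Any choice will do if $\theta=0$. We examine three types of variations.

\medskip\noindent\textbf{Variations in $\Pi$.} Take an open sector of $\Pi$, of opening less than $\pi$, which contains $x_0$ and $y_0$. We identify it with its image by~\eqref{chart}. In this chart, $\ell(x,y)=|X-Y|$ and
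\[
\Phi=\frac{X+Y}2\cdot\frac{X-Y}{|X-Y|}\,.
\]
Let $\xi:=(X_0-Y_0)/|X_0-Y_0|$, and consider the reflection $Sv:=v-2\,(v\cdot\xi)\,\xi$ of $\R^2$. For any $v\in\R^2$, the vector $v-Sv$ is parallel to $\xi$ and $v+Sv$ is orthogonal to $\xi$. Hence $\Phi(X_0+t\,v,Y_0+t\,Sv)=\Phi_0$ for small $t$, so that
\begin{equation}\label{Mirror}
t\mapsto w(X_0+t\,v)-w(Y_0+t\,Sv)\quad\mbox{has a local maximum at }t=0\,.
\end{equation}
The vectors $\D w(x_0)=-\,m\,\D_x\Phi$ and $\D w(y_0)=m\,\D_y\Phi$ are tangent to $\Pi$, because $\Phi(\cdot,y_0)$ and $\Phi(x_0,\cdot)$ are symmetric with respect to $\Pi$. The first order condition in~\eqref{Mirror} then gives $\D w(y_0)=S\,\D w(x_0)$. Since $\Phi(X_0+t\,\xi,Y_0)=\Phi_0+t/2$, we also have $\D w(x_0)\cdot\xi=-\,m/2$. This proves~\eqref{Gradients}.

From now on, $w$ is of class $C^2$ near the two points. Let $\nu:=\D w(x_0)/|\D w(x_0)|$, and complete it into an orthonormal basis $(\nu,\nu^\perp)$ of $\R^2$. The direction of $\D w(y_0)$ is $S\nu$. The second order condition in~\eqref{Mirror}, for $v=\nu$ and $v=\nu^\perp$, gives
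\begin{equation}\label{InPlane}
(q-1)\,\D^2w(y_0)(S\nu,S\nu)+\D^2w(y_0)(S\nu^\perp,S\nu^\perp)\ge(q-1)\,\D^2w(x_0)(\nu,\nu)+\D^2w(x_0)(\nu^\perp,\nu^\perp)\,.
\end{equation}

\medskip\noindent\textbf{Variations orthogonal to $\Pi$.} Let $e\in\mathbb S^{d-1}$ be orthogonal to $\Pi$. We move both points along the geodesics~\eqref{geodesic} in the direction of $e$, and denote by $\hat e$ their initial velocities, which are unit vectors for $\g$. Then $r(t)^2-s(t)^2$ is constant, $r(t)\,s(t)=r\,s+\tau\,t^2+O(t^4)$, and
\begin{align*}
\cos\theta(t)&=\cos\tfrac t{\alpha r}\,\cos\tfrac t{\alpha s}\,\cos\theta+\sin\tfrac t{\alpha r}\,\sin\tfrac t{\alpha s}+O(t^4)=\cos\theta+\frac{1-\tau\cos\theta}{\alpha^2\,r\,s}\,t^2+O(t^4)\,,\\
\cos\big(\alpha\theta(t)\big)&=\cos(\alpha\theta)+k\,\frac{1-\tau\cos\theta}{r\,s}\,t^2+O(t^4)\,.
\end{align*}
With $E:=k\,(1-\tau\cos\theta)-\big(1-\tau\cos(\alpha\theta)\big)$, it follows that
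\[
\ell(t)^2=\ell^2-2\,E\,t^2+O(t^4)\quad\mbox{and}\quad\Phi\big(x(t),y(t)\big)=\Phi_0+\frac{\Phi_0\,E}{\ell^2}\,t^2+O(t^4)\,.
\]
There is no term of order one, so $\Psi''$ does not appear in the second derivative of $Z$ at $t=0$. This second derivative is nonpositive, that is,
\begin{equation}\label{Normal}
\D^2w(y_0)(\hat e,\hat e)-\D^2w(x_0)(\hat e,\hat e)\ge\frac{2\,m\,\Phi_0}{\ell^2}\,E\,.
\end{equation}

\medskip\noindent\textbf{Radial variations.} The vector field $\frac1r\,\partial_r+\frac1s\,\partial_s$ annihilates $r^2-s^2$, and it maps $\ell^2$ to $4\,\big(1-\tau\cos(\alpha\theta)\big)$. It annihilates $Z$ at $(x_0,y_0)$, so that
\begin{equation}\label{Radial}
\frac{\partial_rw(y_0)}s-\frac{\partial_rw(x_0)}r=-\,\frac{2\,m\,\Phi_0}{\ell^2}\,\big(1-\tau\cos(\alpha\theta)\big)\,.
\end{equation}

\medskip We now add~\eqref{InPlane}, the $d-2$ inequalities~\eqref{Normal} for an orthonormal basis of $\Pi^\perp$, and $n-d$ times~\eqref{Radial}. The result is
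\begin{align*}
\cN w(y_0)-\cN w(x_0)&\ge\frac{2\,m\,\Phi_0}{\ell^2}\,\Big[(d-2)\,k\,(1-\tau\cos\theta)-(n-2)\,\big(1-\tau\cos(\alpha\theta)\big)\Big]\\
&=\frac{2\,m\,\Phi_0}{\ell^2}\,\Big[\mathsf A(\theta)+(\tau-1)\,\mathsf B(\theta)\Big]\ge\frac{\kappa\,m\,\Phi_0}{r\,s}\,\frac{(r-s)^2}{\ell^2}
\end{align*}
by Lemma~\ref{Lem:Trig}. Inequality~\eqref{Gain} follows from~\eqref{PhiBounds}.
\end{proof}

\begin{oss}\label{Rem:Gap}
As $\theta\to0$, we have $\mathsf A(\theta)=\frac12\,\big(d-2-\alpha^2\,(n-2)\big)\,\theta^2+O(\theta^4)$. The quantity $\mathsf A+(\tau-1)\,\mathsf B$ therefore takes negative values as soon as $\alpha^2>(d-2)/(n-2)$, and the above computation cannot go beyond~\eqref{CD}. We do not know whether Theorem~\ref{Thm:TwoWeights} holds up to $\alpha^2=(d-1)/(n-1)$. For $q=2$ it fails for larger values of $\alpha$, by the symmetry breaking result of~\cite{BDMN}.
\end{oss}

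%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis at the origin}\label{Sec:Origin}

Let $w$ be as in Theorem~\ref{Thm:General}. We extend it to a lower semi-continuous function on $B_R$ by setting
\[
w(0):=\liminf_{y\to0}w(y)\in[0,\infty]\,.
\]
Fix $x_0\neq0$. With $s=r(y)$, and with $\theta$ the angle between $y$ and $x_0$, define
\[
h(y):=s\,\cos(\alpha\theta)\,.
\]
On the cone, $h$ plays the role of a linear function. The next lemma says that it cannot touch $w$ from below at the origin.

\begin{lem}\label{Lem:Origin}
Assume that $w(0)$ is finite and that, for some positive $C$ and $\delta$, we have $f(\rho,t)\ge-\,C$ whenever $0<\rho<\delta$ and $0<t<w(0)+\delta$. Then there is no $c>0$ such that
\begin{equation}\label{Touch}
w(y)\ge w(0)+c\,h(y)-o(s)\quad\mbox{as}\quad y\to0\,.
\end{equation}
\end{lem}

\begin{proof}
Suppose that~\eqref{Touch} holds. Let $\eta:=\kappa/(2\,n)\in(0,1)$ and $\sigma:=n-3>0$. For $\varepsilon>0$, we consider the barrier
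\[
\psi:=c\,(h-\eta\,s)-\varepsilon\,s^{-\sigma}\,.
\]
Let $y\neq0$ be a point with $\theta<\pi$, and let $\Pi$ be a two-dimensional linear subspace which contains $x_0$ and $y$. The function $\psi$ is smooth near $y$, and $\D\psi(y)$ is tangent to $\Pi$. This vector is not zero, since $\partial_\theta\psi<0$ if $0<\theta<\pi$ and $\partial_s\psi>0$ if $\theta=0$. Let $\nu$ be its direction, and let $\cL_\nu\phi:=\cL\phi+(q-2)\,\D^2\phi(\nu,\nu)$ at the point $y$.

In the chart~\eqref{chart}, the restriction of $h$ to $\Pi$ is linear, so $\D^2h(\nu,\nu)=0$. On functions of $\theta$, we have $\Delta_\omega=\partial_\theta^2+(d-2)\cot\theta\,\partial_\theta$. Hence
\[
\cL_\nu h=\cL h=\frac{\mathsf B(\theta)}s\ge\frac\kappa s\,.
\]
The eigenvalues of the Hessian of a radial function $\phi(s)$ are $\phi''$ and $\phi'/s$. Since $q\le2$, we get
\[
\cL_\nu s\le\frac{n-1}s\quad\mbox{and}\quad\cL_\nu s^{-\sigma}\le\sigma\,\big((\sigma+2-n)+(2-q)\big)\,s^{-\sigma-2}=-\,\sigma\,(q-1)\,s^{-\sigma-2}\,.
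\]
Using also $|\D h|=1$, we obtain
\[
\cN\psi\ge\frac{c\,\kappa}{2\,s}+\varepsilon\,\sigma\,(q-1)\,s^{-\sigma-2}\quad\mbox{and}\quad|\D\psi|^{2-q}\le1+|\D\psi|\le1+2\,c+\varepsilon\,\sigma\,s^{-\sigma-1}\,.
\]
There is thus an $s_0>0$, \emph{independent of $\varepsilon$}, such that
\begin{equation}\label{Barrier}
\cN\psi>C\,|\D\psi|^{2-q}\quad\mbox{if}\quad0<s\le s_0\quad\mbox{and}\quad\theta<\pi\,.
\end{equation}
We take $s_0$ so small that $\{s\le s_0\}\subset B_\delta\cap B_R$, that $2\,c\,s_0<\delta$ and, by~\eqref{Touch}, that
\[
w-c\,(h-\eta\,s)\ge w(0)+\tfrac12\,c\,\eta\,s_0=:\mu\quad\mbox{on}\quad\{s=s_0\}\,.
\]
By the definition of $w(0)$, there is a point of $\{0<s<s_0\}$ at which $w-c\,(h-\eta\,s)<\mu$. We fix $\varepsilon$ so small that $w-\psi<\mu$ at this point.

The function $w-\psi$ tends to $+\infty$ at the origin and is larger than $\mu$ on $\{s=s_0\}$. It therefore achieves its minimum over $\{0<s\le s_0\}$ at an interior point $y_\ast$, and
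\[
w(y_\ast)<\mu+c\,s_0<w(0)+\delta\,.
\]
We cannot have $\theta=\pi$ at $y_\ast$. Otherwise a rotation of $y_\ast$ by an angle $t$ would increase $h$ by $\alpha\,s\,\sin(\alpha\pi)\,|t|+o(t)$, and $w-\psi$ would decrease for one of the two signs of $t$. Hence $\D w=\D\psi\neq0$ at $y_\ast$, Lemma~\ref{Lem:Regularity} applies, and $\D^2w\ge\D^2\psi$ at $y_\ast$. The matrix $\mathrm{Id}+(q-2)\,\nu\otimes\nu$ is positive, so that, at $y_\ast$,
\[
\cN\psi\le\cN w=-\,|\D w|^{2-q}\,f(|y_\ast|,w)\le C\,|\D\psi|^{2-q}\,.
\]
This contradicts~\eqref{Barrier}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decaying solutions are radial}\label{Sec:Radial}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm:General}}]
It is enough to show that $w(x)\le w(y)$ whenever $0<|y|<|x|<R$. By continuity, the inequality then holds for $|x|=|y|$, and $w$ is constant on spheres. Suppose on the contrary that $w(x_1)>w(y_1)$ for some points with $0<|y_1|<|x_1|<R$. Fix $\lambda\in\big(0,\Phi(x_1,y_1)\big)$, let $L$ be the corresponding constant in~\eqref{H}, and choose
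\[
K>\frac L{2\,\kappa\,\lambda^2}\,.
\]
The function $\chi(t):=(1-\lambda^2/t^2)^K$ is continuous on $[\lambda,\infty)$, vanishes at $\lambda$, and satisfies
\begin{equation}\label{chi}
0<\chi(t)<1\quad\mbox{and}\quad\frac{\chi'(t)}{\chi(t)}\ge\frac{2\,K\,\lambda^2}{t^3}\quad\forall\,t>\lambda\,.
\end{equation}
Let
\[
M:=\sup\Big\{\big(w(x)-w(y)\big)\,\chi\big(\Phi(x,y)\big)\,:\,x,\,y\in B_R\,,\;x\neq y\,,\;\Phi(x,y)>\lambda\Big\}\,.
\]
The point $y=0$ is allowed here, with the value $w(0)$ of Section~\ref{Sec:Origin}.

\medskip\noindent\textbf{First step.} \emph{The supremum is positive, finite and achieved.}

The pair $(x_1,y_1)$ shows that $M>0$. By~\eqref{PhiBounds}, an admissible pair satisfies $|y|<|x|$ and $r(x)>\lambda$. Since $w$ is nonnegative, and bounded on $B_R\cap\{r\ge\lambda\}$, the supremum is finite.

Along a maximizing sequence $(x_j,y_j)$, we have $w(x_j)\ge M/2$ for $j$ large. Hence $x_j$ stays in a compact subset of $B_R\setminus\{0\}$, and a subsequence of $(x_j,y_j)$ converges to some $(x_0,y_0)\in B_R\times B_R$ with $x_0\neq0$. By lower semi-continuity,
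\[
W:=w(x_0)-w(y_0)\ge\limsup_{j\to\infty}\big(w(x_j)-w(y_j)\big)\ge M>0\,.
\]
In particular $x_0\neq y_0$, so that $\Phi(x_j,y_j)$ converges to $\Phi_0:=\Phi(x_0,y_0)$ and $W\,\chi(\Phi_0)\ge M$. It follows that $\Phi_0>\lambda$ and $W\,\chi(\Phi_0)=M$.

Set $\Psi:=-\,M/\chi$. We have proved that
\begin{equation}\label{Max}
w(x)-w(y)+\Psi\big(\Phi(x,y)\big)\le0\quad\mbox{near }(x_0,y_0)\,,\mbox{ with equality at }(x_0,y_0)\,.
\end{equation}
Moreover, by~\eqref{chi},
\begin{equation}\label{m}
m:=\Psi'(\Phi_0)=W\,\frac{\chi'(\Phi_0)}{\chi(\Phi_0)}\ge\frac{2\,K\,\lambda^2\,W}{\Phi_0^3}>0\,.
\end{equation}
In the next two steps, $r$ stands for $r(x_0)$.

\medskip\noindent\textbf{Second step.} \emph{The point $y_0$ is not the origin.}

Suppose that $y_0=0$, so that $w(0)<w(x_0)$. Since $\Phi(x,0)=r(x)/2$, we deduce from~\eqref{Max} that $\partial_rw(x_0)=-\,m/2\neq0$. The monotonicity of $f$ and~\eqref{H} then give
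\[
f(\rho,t)\ge f(|x_0|,t)\ge f\big(|x_0|,w(x_0)\big)-L\,r^{-4}\,|\D w(x_0)|^{q-2}\,w(x_0)
\]
for $0<\rho<|x_0|$ and $0<t<w(x_0)$. The assumptions of Lemma~\ref{Lem:Origin} are thus satisfied. On the other hand, as $y\to0$,
\[
\Phi(x_0,y)=\frac{r^2-s^2}{2\,\sqrt{r^2+s^2-2\,r\,h(y)}}=\frac r2+\frac{h(y)}2+O(s^2)\,.
\]
Taking $x=x_0$ in~\eqref{Max}, we find that $w(y)\ge w(0)+\frac m2\,h(y)-O(s^2)$. This is excluded by Lemma~\ref{Lem:Origin}.

\medskip\noindent\textbf{Third step.} \emph{The equation cannot hold at both points.}

By~\eqref{Max}, we can now apply Proposition~\ref{Prop:TwoPoint}. According to~\eqref{Gradients}, the gradients of $w$ at $x_0$ and $y_0$ have a common length $G>0$. By Lemma~\ref{Lem:Regularity}, $w$ is positive, of class $C^2$, and solves~\eqref{Eq:N} near both points. Using $|y_0|<|x_0|$, and then~\eqref{H} with $t=w(y_0)$, we get
\begin{align*}
\cN w(y_0)-\cN w(x_0)&=G^{2-q}\,\Big(f\big(|x_0|,w(x_0)\big)-f\big(|y_0|,w(y_0)\big)\Big)\\
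&\le G^{2-q}\,\Big(f\big(|x_0|,w(x_0)\big)-f\big(|x_0|,w(y_0)\big)\Big)\le\frac{L\,W}{r^4}\,.
\end{align*}
By~\eqref{Gain} and~\eqref{m}, the left-hand side is at least $2\,\kappa\,K\,\lambda^2\,W/r^4$. Since $W>0$, this contradicts the choice of $K$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:TwoWeights}}]
We saw in the introduction that the first theorem is a special case of the second one. It remains to check~\eqref{H} with $R=\infty$. Given $\lambda>0$, let $\delta$ be associated with $\rho_0=(\alpha\,\lambda)^{1/\alpha}$, and let $|x|\ge\rho_0$ and $0<t<w(x)$. If $w(x)\le\delta$, the left-hand side of~\eqref{H} is nonpositive. Otherwise $x$ belongs to the compact set $\{|x|\ge\rho_0\,,\;w\ge\delta\}$. On this set $r^4\,|\D w|^{2-q}$ is bounded, because $q\le2$, and
\[
f\big(|x|,w(x)\big)-f\big(|x|,t\big)\le f\big(|x|,w(x)\big)-f\big(|x|,\max\{t,\delta\}\big)\le C\,\big(w(x)-t\big)
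\]
for some constant $C$, because $f$ is locally Lipschitz. This proves~\eqref{H}.
\end{proof}

For the corollary, we use two uniqueness results for the problem
\begin{equation}\label{ODE}
u''+\frac{n-1}r\,u'+u^{b-1}-u^{a-1}=0\quad\mbox{in }(0,\infty)\,,\quad u'(0)=0\,,\quad\lim_{r\to\infty}u(r)=0\,,
\end{equation}
where $n>2$ and $1<a<b<2\,n/(n-2)$. If $a=2$, then~\eqref{ODE} has at most one positive solution, for any real $n$: see~\cite{Kw}, and also~\cite{McL}. If $n$ is an integer, it has at most one nontrivial nonnegative solution, for any such $a$ and $b$: see~\cite{ST}.

\begin{proof}[\textbf{Proof of Corollary~\ref{Cor:CKN}}]
Here $q=2$, $\beta=0$, and $2^\ast_\gamma=2\,n/(n-2)<2^\ast:=2\,d/(d-2)$. Let $w\in\mathcal H$ be a nonnegative weak solution of~\eqref{EL}. For any $\rho>0$, we have $|\Delta w|\le C_\rho\,(1+w^{b-1})$ outside $B_\rho$, with $w\in\mathrm L^{2^\ast}(\R^d)$ and $b<2^\ast$. The standard subcritical bootstrap, on balls of radius $\rho$, shows that $w$ is of class $C^1$, with $w$ and $\nabla w$ bounded, outside $B_{2\rho}$. As $w\in\mathrm L^{2^\ast}(\R^d)$, it tends to $0$ at infinity. By Theorem~\ref{Thm:Main}, $w(x)=u(r)$ for some nonincreasing function $u$.

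Let us prove that $u$ is bounded. By the Hardy-Sobolev inequality, $\int_0^\infty u^{2n/(n-2)}\,r^{n-1}\,dr$ is finite. By monotonicity, $u(r)\le C\,r^{-\sigma}$ with $\sigma=(n-2)/2$. The weak formulation gives
\[
-\,r^{n-1}\,u'(r)=\int_0^r\big(u^{b-1}-u^{a-1}\big)\,s^{n-1}\,ds\,.
\]
Let $\varepsilon:=\min\{1,2-(b-2)\,(n-2)/2\}>0$. If $u\le C\,r^{-\sigma}$ on $(0,1]$ for some $\sigma\in[0,(n-2)/2]$, then
\[
0\le-\,u'(r)\le C'\,r^{1-\sigma\,(b-1)}\le C'\,r^{\varepsilon-\sigma-1}\quad\forall\,r\in(0,1]\,,
\]
so that $\sigma$ can be replaced by $\max\{\sigma-\varepsilon/2,0\}$. After finitely many steps we reach $\sigma=0$. Hence $u$ is bounded, $u'(r)=O(r)$, and $u$ solves~\eqref{ODE}. If $a=2$ and $u\not\equiv0$, then $u$ is positive by the Cauchy-Lipschitz theorem. Uniqueness now follows from the results quoted above.

Finally, an optimal function exists, by the argument of~\cite[Section~2]{DMN}. The space $\dot{\mathrm H}^1(\R^d)$ is locally compactly embedded in $\mathrm L^b(\R^d,|x|^{-\gamma}\,dx)$ by~\cite[Lemma~2.3]{DMN}. If $b=(1-\zeta)\,a+\zeta\,2^\ast$, then $\zeta\in(0,1)$ and H\"older's inequality gives
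\[
\int_{|x|>\rho}|w|^b\,|x|^{-\gamma}\,dx\le\rho^{-\gamma\zeta}\,\nrm w{a,\gamma}^{(1-\zeta)\,a}\,\nrm w{2^\ast}^{\zeta\,2^\ast}\,.
\]
The embedding of $\mathcal H$ in $\mathrm L^b(\R^d,|x|^{-\gamma}\,dx)$ is therefore compact. A nonnegative optimizing sequence for~\eqref{CKN}, normalized by $\nrm{\nabla w}2=\nrm w{a,\gamma}=1$, has a subsequence which converges weakly in $\mathcal H$ to an optimal function. After a dilation and a multiplication by a constant, this function solves~\eqref{EL}. In the two cases of the statement, it is the unique nontrivial nonnegative solution.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
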